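# Exponentially long-lived localized oscillations of Bose-Einstein condensates in periodic traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that localized position oscillations of an infinite chain of attractive condensates persist for exponentially long times under the full one-dimensional Gross-Pitaevskii equation. Any $d$ wells may be excited, with arbitrary finite amplitudes and no common frequency. The lattice has small depth $V_0$ and a spacing of at least a fixed multiple of $\ln(1/V_0)$. Suitably prepared oscillations stay in their wells for times $\exp(cV_0^{-1/(2d+2)})$, and for times $\exp(c/\sqrt{V_0})$ for a dense set of amplitudes. These times survive small errors in the soliton parameters and in the trap. Additional radiation or external noise of total size $\delta$ is tolerated up to times of order $1/\delta$.

---

An optical lattice cuts a Bose-Einstein condensate into an array of clouds that interact through their tails. A basic question is whether an excitation given to a few clouds stays there. Carretero-González and Promislow [1] studied this for attractive condensates, each a bright soliton rocking in its own well. They modeled the positions by a Toda lattice with on-site potentials, kept one small harmonic, and obtained localized breathers from homoclinic orbits of a planar map. Their simulations of the Gross-Pitaevskii equation (GPE) showed these breathers to be robust. The construction is formal. It freezes the populations and relative phases, which later formal reductions restore [2]. It also omits the higher harmonics, which reach the continuous spectrum and are expected to radiate [3].

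Rigorous results have concerned other settings. In lattices of oscillators, breathers exist [4] and are stable for exponentially long times [5]. For the GPE with finitely many wells and weak nonlinearity, Bambusi and Sacchetti [6] reached exponential times in the tight-binding regime. For moving solitons, effective equations have been justified on algebraic time scales, for one soliton [7,8] or finitely many [9]. The longest time scale we know for a moving soliton is that of Bambusi and Maspero [10]: in three dimensions, one soliton in a weak localized potential keeps its mechanical energy for times longer than any power of the small parameter. Their proof uses dispersion and allows more initial radiation than ours.

Here we treat the infinite chain of Ref. [1] with the full GPE and without assuming small amplitudes. The main obstacle is that the energy has no sign. Fluctuations of the populations and phases lower it, while rocking and radiation raise it. We control these separately with two adiabatic invariants. The tools are adapted from Neishtadt's iteration [11], slow manifolds and their normal stability [12], superadiabatic projections [13], Kruskal's loop integral [14], and Lochak's approach to Nekhoroshev estimates [15].

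In rescaled units the condensate obeys
$$
iu_t+\tfrac12u_{xx}+|u|^2u=(V+\tilde V)u,\qquad V=V_0-V_0\sum_{j\in\mathbb Z}q_j^2, \tag{1}
$$
where $q_j=\operatorname{sech}(x-jR)$. Here $V$ is the lattice of $\tanh^2$ wells of Ref. [1], and the real function $\tilde V(x)$ is a static defect. The steady chain with $\pi$ phase shifts [16] has the profile $S=\sum_j(-1)^jq_j$, which satisfies
$$
S^2=\sum_jq_j^2+k_R,\qquad \tfrac12S''+S^3=\mu S,\qquad |k_R|+|\mu-\tfrac12|=O(e^{-R}). \tag{2}
$$
Indeed, $S$ changes sign under shifts by $R$ and by $i\pi$, and has the odd expansion $-i/y+O(y)$ at $x=i\pi/2+y$. Hence $S^2-\sum q_j^2$ and, for a suitable $\mu$, $\frac12S''+S^3-\mu S$ are elliptic functions without poles. Both are constant, and the second vanishes because it changes sign. Setting $x=0$ gives the bounds.

Put $\epsilon=\sqrt{V_0}$ and $u=\sqrt{1-V_0}\,e^{i(\mu-V_0-V_0k_R)t}\psi$. Adding a source $F(t)$ to represent noise, we obtain $\psi_t=X(\psi)+F$ with
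$$
X(\psi)=i\left[\tfrac12\psi''-(\mu+\tilde V)\psi+|\psi|^2\psi-\epsilon^2(|\psi|^2-S^2)\psi\right]. \tag{3}
$$
Let $\Omega(\phi_1,\phi_2)=\operatorname{Im}\int\bar\phi_1\phi_2\,dx$. Then $\Omega(X,\cdot)=dH$ on $S+H^1$, where the energy is normalized by $H(S)=0$ and has density
$$
\tfrac14|\psi'|^2+\tfrac12(\mu+\tilde V)|\psi|^2-\tfrac14|\psi|^4+\tfrac14\epsilon^2(|\psi|^2-S^2)^2. \tag{4}
$$
Unlabeled norms are those of $L^2$ or $\ell^2$, or the corresponding operator norms.

We let all four parameters of every soliton vary. For $w=(\xi,v,m,\theta)\in\ell^2(\mathbb Z;\mathbb R^4)$ set $\eta_j=1+m_j$, $x_j=x-jR-\xi_j$, and
$$
\Phi(w)=\sum_jQ_j,\qquad Q_j=(-1)^j\eta_j\operatorname{sech}(\eta_jx_j)\,e^{i(\theta_j+v_jx_j)}. \tag{5}
$$
Departures from the $\pi$ phase shifts are measured by $s_j=|e^{i\theta_{j+1}}-e^{i\theta_j}|$ and $\Theta(w)=e^{-R/2}\|s\|$.

The on-site effective potential is $U(\xi_j,m_j)=\frac14\int(|Q_j|^2-q_j^2)^2dx$. At $m_j=0$ it reduces to that of Ref. [1],
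$$
U(\xi)=\tfrac23-\tfrac12\int\operatorname{sech}^2(x-\xi)\operatorname{sech}^2x\,dx=\tfrac4{15}\xi^2-\tfrac4{63}\xi^4+\cdots. \tag{6}
$$
With $p=v/\epsilon$, each site carries an oscillator with energy $h=\frac12p^2+U(\xi)$. For $h<2/3$ we denote its amplitude by $A$, so that $U(A)=h$, and its action-angle variables by $(I,\alpha)$. Its frequency $\omega=dh/dI$ equals $\omega_0=\sqrt{8/15}$ at $A=0$.

This oscillator is soft at every amplitude:
$$
d\omega/dA<0\qquad(A>0). \tag{7}
$$
To see this, note that each factor of $\operatorname{sech}x=\prod_{k\ge0}[1+x^2/(\pi^2(k+\frac12)^2)]^{-1}$ is a positive mixture of centered Gaussians. So are $\operatorname{sech}^2$ and the convolution in (6). Therefore $k(\xi)=U'(\xi)/\xi$ is positive and has negative derivative for $\xi>0$. The period is
$$
4\int_0^1\Big[2\int_y^1k(Ay')\,y'\,dy'\Big]^{-1/2}dy,
$$
and (7) follows.

We can now state the result. Fix an integer $d\ge1$ and numbers $0<A_-<A_+$ and $0<b<\frac12$. Throughout, the small constants $c$, the large constants $C$, and the constants in $O(\cdot)$ depend only on these four numbers. Let $\sigma$ satisfy
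$$
0<\epsilon\le\sigma\le c,\qquad e^{-bR}\le\epsilon\sigma. \tag{8}
$$
We shall construct a dressed chain $K(w)$ with $\|K-\Phi\|_{H^2}\le C\epsilon^2$. Let $E$ be any set of $d$ sites. Let $\psi(0)\in S+H^2$, and let $F$ be continuous with values in $H^2$. We assume that for some $w^0$ and some $0<\delta\le\epsilon\sigma$:

a) the excited sites $j\in E$ have $A_-\le A_j^0\le A_+$;

b) the other sites have $\sum_{j\notin E}(A^0_j)^2\le\sigma$;

c) the populations and phases satisfy $\|m^0\|+\Theta(w^0)\le\epsilon\sigma$;

d) the defect satisfies $\|\tilde V\|_{H^2}\le\epsilon^2\sigma^2$;

e) the radiation and noise satisfy $\|\psi(0)-K(w^0)\|\le\delta$ and $\int_0^{1/\delta}\|F\|\,dt\le\delta$.

**Theorem.** *Put $\bar\sigma=\sigma^{1/(d+1)}$. The solution exists for*
$$
0\le t\le c\,\min\{\delta^{-1},\ \epsilon^{-1}e^{c/\bar\sigma}\}, \tag{9}
$$
*and on this interval there is a $C^1$ path $w(t)$ such that*
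$$
\|\psi(t)-K(w(t))\|\le C(\delta+e^{-c/\epsilon}), \tag{10}
$$
$$
\max_{j\in E}|A_j(t)-A_j^0|+\sum_{j\notin E}A_j(t)^2+\frac{\|m(t)\|+\Theta(w(t))}{\epsilon}\le C\bar\sigma, \tag{11}
$$
$$
|\alpha_j(t)-\alpha_j(t')-\epsilon\,\omega(A_j^0)(t-t')|\le C\bar\sigma\,(1+\epsilon|t-t'|)\quad(j\in E). \tag{12}
$$
*Suppose in addition that there are amplitudes $A_j^*$ with $|A_j^*-A_j^0|\le\sigma$, and a number $0<T\le c/\sigma$, such that $T\omega_0$ and all $T\omega(A_j^*)$, $j\in E$, lie in $2\pi\mathbb Z$. Then $\bar\sigma$ may be replaced by $T\sigma$ in (9) and by $\sigma$ in (11) and (12).*

Thus the chosen condensates keep rocking at their own frequencies while the rest of the chain stays nearly still. We prove the commensurate case first and deduce the general one at the end.

We begin with the tail-tail interactions. Let $\mathcal D$ be the real set
$$
\|\xi\|<M,\qquad\|v\|<M\epsilon,\qquad\|m\|<\epsilon,\qquad\Theta<\epsilon,
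$$
with $M=3\sqrt d\,(A_++1)$. We also allow $w=w_0+w'$, with $w_0\in\mathcal D$ and complex $w'$ of norm below a small constant $r_0$. For this purpose $\psi$ and $\bar\psi$ are treated as independent components and $\Omega$ is extended bilinearly. The word "real" refers to physical configurations.

Fix $a'$ with $a:=\frac12+b<a'<1$. For small $r_0$ and $\epsilon$, the function $Q_j$ and its derivatives are $O(e^{-a'|x-jR|})$. Hence $\Phi$ is bounded in $L^\infty$ and analytic in $w$, and its derivatives are uniformly bounded from $\ell^2$ to $H^2$. By (8),
$$
e^{-aR}\le\epsilon\sigma e^{-R/2}\le\epsilon^2\sigma^2.
$$
Free solitons move according to the field $f_0=(v,\,0,\,0,\,m+\frac12m^2+\frac12v^2)$. Therefore
$$
X(\Phi)=D\Phi\,f_0+\mathcal R,\qquad \mathcal R=\mathcal R_1+\mathcal R_2-i\tilde V\Phi, \tag{13}
$$
where
$$
\mathcal R_1=-i\epsilon^2\sum_j(|Q_j|^2-q_j^2)Q_j,
$$
$$
-i\mathcal R_2=(\tfrac12-\mu)\Phi+(1-\epsilon^2)\Big(|\Phi|^2\Phi-\sum_j|Q_j|^2Q_j\Big)+\epsilon^2\Big(S^2\Phi-\sum_jq_j^2Q_j\Big).
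$$

To estimate $\mathcal R_2$ in the cell $|x-lR|\le R/2$, compare with the configuration $Q_j=(-1)^je^{i\theta_l}q_j$, for which $\mathcal R_2=0$ by (2). The $j$th soliton differs from this by $O(d_{jl}e^{-a'|x-jR|})$, where, in terms of the components of $w_0$,
$$
d_{jl}=|\xi_j|+|v_j|+|m_j|+|w_j'|+|e^{i\theta_j}-e^{i\theta_l}|.
$$
Every term of $\mathcal R_2$ contains either $\mu-\frac12$ or factors from two different sites. So in this cell
$$
|\mathcal R_2|\le Ce^{-a'R}\sum_j2^{-|j-l|}d_{jl}.
$$
Bound $|e^{i\theta_j}-e^{i\theta_l}|$ by the sum of the intermediate $s_k$ and apply Young's inequality. This gives $\|\mathcal R_2\|\le Ce^{-aR}(1+\|s\|)$. Consequently
$$
\|\mathcal R\|\le C\epsilon^2,\qquad\|\mathcal R-\mathcal R_1\|\le C\nu,\qquad\nu:=\epsilon\sigma\,(\epsilon\sigma+\Theta(w_0)). \tag{14}
$$
After halving $r_0$, Cauchy's estimate also gives $\|D\mathcal R\|\le C\epsilon^2$.

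For one soliton, $\frac12\Omega(Q_j,dQ_j)=\eta_j(d\theta_j-v_jd\xi_j)$. The uncoupled chain thus has the boundedly invertible symplectic form $\Omega_0=d\vartheta_0$ and the energy $H_0$, where
$$
\vartheta_0=\sum_j(m_jd\theta_j-\eta_jv_jd\xi_j),\qquad
H_0=\sum_j\left[\tfrac12\eta_jv_j^2-\tfrac12m_j^2-\tfrac16m_j^3+\epsilon^2U(\xi_j,m_j)\right].
$$
Direct calculation gives $\Omega_0(f_0,\cdot)=d(H_0-\epsilon^2\sum U)$. Matrix elements between sites $j\ne k$ are $O(e^{-a|j-k|R})$, so
$$
\Phi^*\Omega=\Omega_0+O(\epsilon^2\sigma^2),\qquad\Omega(\mathcal R,D\Phi\,\cdot)=\epsilon^2d\sum_jU(\xi_j,m_j)+O(\nu). \tag{15}
$$

The sign of the phase coupling is essential. We claim that on $\mathcal D$
$$
H(\Phi)=H_0-\kappa\,\Theta^2+O(\nu),\qquad 1\le\kappa(w)\le3. \tag{16}
$$
By (13) and (15), $d(H\circ\Phi)=dH_0+O(\nu)$. Integrating along a segment at fixed $\theta$ reduces the claim to the case $\xi=v=m=0$. In that case
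$$
n:=|\Phi|^2-S^2=2\sum_{j<k}c_{jk}q_jq_k,\qquad c_{jk}=\tfrac12(-1)^{j+k+1}|e^{i\theta_j}-e^{i\theta_k}|^2.
$$
Using $q_j-q_j''=2q_j^3$ in (4), first for finitely supported $\theta$ and then by continuity, we find
$$
H(\Phi)=\sum_{j<k}c_{jk}\int\left[q_j^3q_k+(\mu-\tfrac12-S^2)q_jq_k\right]dx-\tfrac{1-\epsilon^2}4\|n\|^2+\tfrac12\int\tilde Vn\,dx.
$$
As $R\to\infty$ we have $e^R\int q_j^3q_{j+1}\to2\int e^x\operatorname{sech}^3x\,dx=4$. By (2), the nearest-neighbor integral is then $(4-8+o(1))e^{-R}$, while $c_{j,j+1}=s_j^2/2$. The other pairs contribute $O(e^{-2aR}\|s\|^2)$, and $\|n\|\le Ce^{-aR}\|s\|$. Since $2a>1$, this proves (16) with $\kappa=2+o(1)$.

Next we study the linearization $\mathcal L=DX(\Phi)$, at first for real $w$. It is a bounded perturbation of the skew-adjoint operator $\mathcal L_\infty=\frac i2(\partial_x^2-1)$. Since $\Omega(\mathcal L\,\cdot,\cdot)$ is the Hessian of $H$, we have $\Omega(\mathcal L\phi_1,\phi_2)=-\Omega(\phi_1,\mathcal L\phi_2)$. Let $Y$ be the $\Omega$-orthogonal complement of the range of $D\Phi$, and let $\Pi$ project onto $Y$ along that range. By (15), $1-\Pi$ is bounded from $L^2$ to $H^2$.

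We use Weinstein's inequality [17,8]: the Hessian at one free soliton at rest is bounded below by $c\|\phi\|_{H^1}^2$ on the $\Omega$-orthogonal complement of its four tangent vectors. Equivalently, the bound holds for all $\phi$ after adding a constant times the squares of these four pairings. Choose a partition $\sum\chi_j^2=1$ with $\chi_j=1$ for $|x-jR|\le R/4$, $\chi_j=0$ for $|x-jR|\ge3R/4$, and $|\chi_j'|\le C/R$. Apply the inequality to $\chi_j\phi$, using the soliton with position $jR+\xi_j$ and phase $\theta_j$, and sum over $j$. The errors in the kinetic term, the coefficients, and the pairings total $O(\epsilon+R^{-2})\|\phi\|^2$. Hence
$$
\Omega(\mathcal L\phi,\phi)\ge c\|\phi\|_{H^1}^2\qquad(\phi\in Y\text{ real}). \tag{17}
$$

For complexified $\phi$ with conjugate $\phi^*$, the number $\Omega(\phi,\phi^*)$ is imaginary. So (17) and the Lax-Milgram lemma show that $\lambda-\Pi\mathcal L$ has a uniformly bounded inverse on $Y$ in a strip $|\operatorname{Im}\lambda|\le\gamma$, with a constant $0<\gamma\le\frac14$. In particular, the map
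$$
\mathcal M(z,g)=\big(\mathcal Lz-D\Phi\,g,\ \Omega(z,D\Phi\,\cdot)\big)
$$
from $H^2\times\ell^2$ to $L^2\times\ell^2$ has a uniformly bounded inverse. Its second component determines $(1-\Pi)z$, and its first then determines $\Pi z$ and $g$.

Differentiating (13) gives
$$
\mathcal L\,D\Phi\,w'=D\Phi\,Df_0\,w'+D^2\Phi[f_0,w']+D\mathcal R\,w'. \tag{18}
$$
Here $(Df_0)^2=0$ and the last two terms are $O(\epsilon)\|w'\|$. By (18) and the skew symmetry of $\mathcal L$, the operator $\mathcal L$ is an $O(\epsilon)$ perturbation of a block-diagonal operator $\mathcal L_d$. Its blocks are $\Pi\mathcal L$ on $Y$ and a bounded nilpotent operator on the range of $D\Phi$. Comparing with $\mathcal L_\infty$ for large $\lambda$, we get $\|(\lambda-\mathcal L)^{-1}\|\le C/|\lambda|$ on the line $\operatorname{Im}\lambda=\gamma$. This bound and the one on $\mathcal M^{-1}$ survive small bounded perturbations. For small $r_0$ they therefore hold for complex $w$ too.

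For any small bounded perturbation $\mathcal L'$ of $\mathcal L$ define
$$
\Sigma(\mathcal L')=\frac1{\pi i}\,\mathrm{p.v.}\!\int_{\operatorname{Im}\lambda=\gamma}(\lambda-\mathcal L')^{-1}d\lambda .
$$
The integral converges strongly for $\mathcal L_\infty$, and the difference of the two resolvents is $O(|\lambda|^{-2})$. So $\Sigma$ is bounded, analytic, and Lipschitz in the perturbation. Under such a resolvent bound, a strongly convergent principal value is the difference of two complementary spectral projections [18]. Thus $\Sigma^2=1$, and $\Sigma$ preserves $H^2$ and commutes with $\mathcal L'$.

The form $\operatorname{Im}\Omega(\phi,\Sigma\phi)$ counts radiation quanta. For $\mathcal L_\infty$ it equals $\|\phi\|^2$. For real $\phi\in Y$, put $\phi_\lambda=(\lambda-\Pi\mathcal L)^{-1}\phi$ and move the contour to the real axis:
$$
\operatorname{Im}\Omega(\phi,\Sigma(\mathcal L_d)\phi)=\frac1\pi\int_{\mathbb R}\Omega(\mathcal L\phi_\lambda,\phi_\lambda)\,d\lambda\ge c\int_{\mathbb R}\|\phi_\lambda\|_{H^1}^2d\lambda.
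$$
The same identity for $\mathcal L_\infty$ gives $\|\phi\|^2\le C\int\|(\lambda-\mathcal L_\infty)^{-1}\phi\|_{H^1}^2d\lambda$. The resolvent identity gives $\|(\lambda-\mathcal L_\infty)^{-1}\phi\|_{H^1}\le C\|\phi_\lambda\|_{H^1}$. By continuity, therefore,
$$
c\|\phi\|^2\le\operatorname{Im}\Omega(\phi,\Sigma(\mathcal L')\phi)\le C\|\phi\|^2 \tag{19}
$$
whenever $\mathcal L'-\mathcal L=O(\epsilon)$, $\phi$ is real, and $\|(1-\Pi)\phi\|\le C\epsilon\|\phi\|$.

All exponentially small errors below come from one iteration [11]. Let $\|\cdot\|_r$ be the supremum norm of analytic maps on the complex $r$-neighborhood of a real set. Suppose that $\|\mathcal T0\|_{r_1}\le B_0/2$ and that, for arguments of norm at most $B_0$,
$$
\|\mathcal Ty-\mathcal T\tilde y\|_{r-\Delta}\le\frac{\hat\epsilon}\Delta\|y-\tilde y\|_r\qquad(0<\Delta<r\le r_1). \tag{20}
$$
With $\Delta=2\hat\epsilon$, the iterates $y_n=\mathcal T^n0$ satisfy $\|y_{n+1}-y_n\|_{r_1-n\Delta}\le2^{-n-1}B_0$. Stop at $n=\lfloor r_1/4\hat\epsilon\rfloor$. On the neighborhood of width $r_1/2$ we then have $\|y_n\|\le B_0$ and $\|y_{n+1}-y_n\|\le B_0e^{-c/\hat\epsilon}$. We shall reduce widths by fixed factors without further comment.

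We first use this to dress the chain. Take neighborhoods of $\mathcal D$ in the norm $|w|_\epsilon=\|(\xi,v/\epsilon,m/\epsilon,\theta)\|$. On them $|f_0|_\epsilon\le C\epsilon$. Write $K=\Phi+z$, $f=f_0+g$, and $X(\Phi+z)=X(\Phi)+\mathcal Lz+N(z)$. The invariance equation $X(K)=DK\,f$, with $z\in Y$, becomes
$$
(z,g)=\mathcal T(z,g):=\mathcal M^{-1}\big(Dz\,(f_0+g)-\mathcal R-N(z),\ 0\big).
$$
By (14) we may take $B_0=C\epsilon^2$. Then $|g|_\epsilon\le C\epsilon$, and Cauchy's estimate gives (20) with $\hat\epsilon=C\epsilon$. We obtain real analytic $z\in Y$ and $g$ such that
$$
\|z\|_{H^2}+\|g\|\le C\epsilon^2,\qquad\mathcal R_*:=X(K)-DK\,f=O(e^{-c/\epsilon}). \tag{21}
$$
Also $\|Dz\,w'\|_{H^2}\le C\epsilon^2|w'|_\epsilon$. In the unscaled norm, $Dz=O(\epsilon)$, $D^2K=O(1)$, and $D\mathcal R_*=O(e^{-c/\epsilon})$.

To identify $f$, pair the equation in (21) with $D\Phi\,w'$. By (18) and the derivative of $\Omega(z,D\Phi\,w')=0$,
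$$
\Omega(\mathcal Lz-Dz\,f,\ D\Phi\,w')=\Omega(z,\ D^2\Phi[g,w']-D\mathcal R\,w')=O(\epsilon^4)\|w'\|.
$$
Since $N(z)=O(\epsilon^4)$ and $\epsilon^4\le\nu$, (15) yields $\Omega_0(f,\cdot)=dH_0+O(\nu)$. The lattice equation $\dot w=f(w)$ therefore reads, with errors in $\ell^2$,
$$
\begin{aligned}
\dot\xi&=v+O(\nu),&\dot v&=-\epsilon^2U'(\xi)+O(\epsilon^2\|m\|+\nu),\\
\dot m&=O(\nu),&\dot\theta&=m+O(\epsilon^2).
\end{aligned} \tag{22}
$$
Write $\Omega_K=K^*\Omega$. Since $\Omega(X(\Phi),z)=\Omega(\mathcal R,z)$, we also have
$$
H(K)=H(\Phi)+O(\epsilon^4),\qquad d(H\circ K)=\Omega_K(f,\cdot)+O(e^{-c/\epsilon}). \tag{23}
$$

We now show that the GPE follows this lattice equation. Let $\mathcal L_K=DX(K)=\mathcal L+O(\epsilon^2)$, and let $\partial_f$ denote the derivative along $f$. For a small operator-valued function $B(w)$, set
$$
\Sigma=\Sigma(\mathcal L_K-B),\qquad\mathcal TB=\tfrac12(\partial_f\Sigma)\Sigma.
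$$
Then $[\mathcal L_K,\Sigma]=[B,\Sigma]$, while $\Sigma^2=1$ implies $[\mathcal TB,\Sigma]=\partial_f\Sigma$. Since $|f|_\epsilon\le C\epsilon$, (20) holds with $B_0$ and $\hat\epsilon$ of order $\epsilon$. The iteration provides $B=O(\epsilon)$ with
$$
\partial_f\Sigma-[\mathcal L_K,\Sigma]=[\mathcal TB-B,\Sigma]=O(e^{-c/\epsilon}),\qquad D\Sigma=O(1/\epsilon). \tag{24}
$$

By the implicit function theorem we can write $\psi=K(w)+\phi$ with $\Omega(\phi,DK\,\cdot)=0$ and $\|w(0)-w^0\|+\|\phi(0)\|\le C\delta$. This decomposition persists while $w\in\mathcal D$ and $\|\phi\|\le c\epsilon$. With $\beta=\dot w-f(w)$,
$$
\dot\phi=\mathcal L_K\phi+G,\qquad G=N_K(\phi)+\mathcal R_*+F-DK\beta,
$$
where the nonlinear terms obey $\|N_K(\phi)\|\le C(\|\phi\|_\infty+\|\phi\|_\infty^2)\|\phi\|$. Differentiate the orthogonality condition in $t$ and the equation in (21) in $w$. The terms containing $D^2K[f,w']$ cancel, leaving
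$$
\Omega(G,DKw')+\Omega(\phi,\ D^2K[\beta,w']-D\mathcal R_*w')=0.
$$
As $\Omega_K$ is boundedly invertible, it follows that for some constant $c_1>0$
$$
\|\beta\|+\|G\|\le CG_0,\qquad G_0:=\|N_K(\phi)\|+\|F\|+e^{-2c_1/\epsilon}.
$$

Put $\mathcal N=\operatorname{Im}\Omega(\phi,\Sigma(w)\phi)$. In $\dot{\mathcal N}$, the terms with $\mathcal L_K$ and $f$ combine into the left side of (24). Hence $|\dot{\mathcal N}|\le C\|\phi\|G_0$, and (19) gives
$$
\|\phi(t)\|\le C\delta+C\int_0^tG_0\,dt'. \tag{25}
$$

Let $\delta'=\delta+e^{-c_1/\epsilon}$, and suppose that $\|\phi\|\le C_1\delta'$ up to a time $t\le1/\delta$. On any subinterval of length at most one, let $\mathcal S$ be the $L^4_tL^\infty_x$ norm of $\phi$. The Strichartz estimate for $\mathcal L_\infty$ bounds this norm by the $L^2$ norm of the data plus the $L^1_tL^2_x$ norm of the source [19]. Thus $\mathcal S\le CC_1\delta'(1+\mathcal S+\mathcal S^2)$, and $\mathcal S\le CC_1\delta'$ by continuity in the length of the subinterval. Therefore
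$$
\int_0^tG_0\,dt'\le\delta+CC_1^2(1+t)\delta'^2.
$$
Choose $C_1$ large, and then $t\le c/\delta'$ with $c$ small. Then (25) improves the assumed bound. So, as long as $w\in\mathcal D$ and $t\le c/\delta'$,
$$
\|\phi(t)\|+\int_0^t\|\beta\|\,dt'\le C\delta'\le C\epsilon\sigma. \tag{26}
$$
The solution cannot blow up in $S+H^2$ during this time, because $\int\|\psi\|_\infty^2dt$ stays finite. It remains to keep $w$ in $\mathcal D$ and to prove localization.

For this we average over the common period $T$, noting that $T>1$. Let $I_j^*$ and $\omega_j^*$ correspond to $A_j^*$ for $j\in E$, and put $I_j^*=0$, $\omega_j^*=\omega_0$ otherwise. For $j\notin E$ we use analytic canonical coordinates $\zeta_j\in\mathbb R^2$ in which $I_j=\frac12|\zeta_j|^2$. These exist near a nondegenerate minimum of any analytic oscillator with one degree of freedom [20].

Let $\rho=\Lambda\sigma$, where $\Lambda\ge1$ is a constant to be chosen. Until then, all constants are independent of $\Lambda$ provided $T\rho\le c$. Introduce variables $y=(\hat I,\alpha,\hat\zeta,\hat m,\theta)$ by
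$$
I_j=I_j^*+\rho\hat I_j\ \ (j\in E),\qquad\zeta_j=\sqrt\rho\,\hat\zeta_j\ \ (j\notin E),\qquad m=\epsilon\rho\,\hat m.
$$
Let $\mathcal G$ be the real set where $\|\hat I\|$, $\|\hat\zeta\|$, $\|\hat m\|$, and $\Theta/\epsilon\rho$ are less than one. It lies in $\mathcal D$. On a complex neighborhood of $\mathcal G$ of fixed width, (22) holds with $\nu\le2\epsilon^2\sigma\rho$.

In these variables and the slow time $\tau=\epsilon t$, the lattice field is
$$
f/\epsilon=L+Z_0+W,\qquad\|Z_0\|\le C\rho,\qquad\|W\|\le C\sigma. \tag{27}
$$
The affine field $L$ rotates the $j$th oscillator at the rate $\omega_j^*$. Its flow $e^{\tau L}$ is $T$-periodic, isometric, and preserves $\mathcal G$. The field $Z_0$ rotates the oscillators at the rates $\omega(I_j)-\omega_j^*$ and moves $\theta$ with velocity $\rho\hat m$. It commutes with $L$. The field $W$ collects the errors in (22).

We seek $\Psi=\mathrm{id}+\Xi$, and $Z=Z_0+Z_1$ commuting with $L$, such that $D\Psi\,(L+Z)=(f/\epsilon)\circ\Psi$. This means
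$$
D\Xi\,L-DL\,\Xi+Z_1=\mathcal W:=W\circ\Psi+Z_0\circ\Psi-Z_0-D\Xi\,Z.
$$
For a given right side, let $\mathcal W^\tau$ be its pullback by $e^{\tau L}$. A solution is then
$$
Z_1=\frac1T\int_0^T\mathcal W^\tau d\tau,\qquad\Xi=\frac1T\int_0^T\tau\,\mathcal W^\tau d\tau.
$$
In the norm $\|\Xi\|/T+\|Z_1\|$, this defines a map satisfying (20) with $B_0=C\sigma$ and $\hat\epsilon=CT\rho$. With $\varkappa=e^{-c/(T\rho)}$, the iteration gives
$$
D\Psi\,(L+Z)=(f/\epsilon)\circ\Psi+O(\sigma\varkappa), \tag{28}
$$
$$
\|\Xi\|+\|D\Xi\|\le CT\sigma,\qquad\|Z\|\le C\rho,\qquad D\Psi\,L=L\circ\Psi+O(\sigma). \tag{29}
$$
In particular, $\Psi$ has an inverse on $\mathcal G$ with bounded derivative. Since $T\rho\ge\epsilon$, we may choose the constant in $\varkappa$ so that the errors $O(\epsilon^{-2}e^{-c/\epsilon})$ arising below from (23) are $O(\rho\sigma\varkappa)$.

To a real $y$ we attach the closed loop $\Gamma(\tau)=\Psi(e^{\tau L}y)$, and we write $\langle\cdot\rangle$ for the average over $0\le\tau\le T$. Define
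$$
\mathcal I(y)=-\frac1{2\epsilon T}\oint_\Gamma\Omega(K-S,dK),\qquad\mathcal E(y)=\epsilon^{-2}\langle H(K)\rangle-\mathcal I(y).
$$
Both functions are exactly invariant under $e^{\tau L}$. If a variation $y'$ of $y$ produces the variation $\Gamma'$ of the loop, then integration by parts and (23) give
$$
d\mathcal I\,y'=\epsilon^{-1}\langle\Omega_K(\partial_\tau\Gamma,\Gamma')\rangle,
$$
$$
d\mathcal E\,y'=\epsilon^{-1}\langle\Omega_K(f/\epsilon-\partial_\tau\Gamma,\Gamma')\rangle+O(\rho\sigma\varkappa)\|y'\|.
$$

In the variables $y$ we have $\Omega_0=O(\epsilon\rho)$ and $\Omega_K-\Omega_0=O(\epsilon^2)$. Also $f/\epsilon-\partial_\tau\Gamma=O(\rho)$ by (28). For the particular variation $y'=Z$, commutation with $L$ and (28) give $\Gamma'=f/\epsilon-\partial_\tau\Gamma+O(\sigma\varkappa)$. The main term of $d\mathcal E\,Z$ then vanishes by antisymmetry. That of $d\mathcal I\,Z$ is $-\epsilon^{-2}\langle\partial_\tau H(K)\rangle=0$. Hence
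$$
\|d\mathcal I\|\le C\rho,\qquad\|d\mathcal E\|\le C\rho^2,\qquad|d\mathcal I\,Z|+|d\mathcal E\,Z|\le C\rho\sigma\varkappa. \tag{30}
$$

Now follow the true solution, with $y(t)=\Psi^{-1}(w(t))$. In the scaled variables $\beta$ has norm at most $C\|\beta\|/\epsilon\rho$, whose time integral is $O(\sigma/\rho)$ by (26). So (28) and (30) imply
$$
|\mathcal I(t)-\mathcal I(0)|\le C\sigma,\qquad|\mathcal E(t)-\mathcal E(0)|\le C\rho\sigma, \tag{31}
$$
as long as $w\in\mathcal G$ and $t\le\min\{c/\delta',\,1/(\epsilon\varkappa)\}$.

To use (31) we evaluate the two invariants. Since $z\in Y$, integration by parts gives
$$
\oint\Omega(K-S,dK)=\oint\Omega(\Phi-S,d\Phi)+O(T\epsilon^4).
$$
The cone joining the loop to one of its points lies in $\mathcal D$ and has area $O(T)$. Stokes' theorem and (15) then give $\mathcal I=-(\epsilon T)^{-1}\oint\vartheta_0+O(\epsilon\sigma^2)$.

By (29), $\partial_\tau\Gamma=L(\Gamma)+O(\sigma)$. So the terms $m_jd\theta_j$ and $m_jv_jd\xi_j$ of $\vartheta_0$ contribute $O(\rho\sigma)$ to $\mathcal I$. What remains is $T^{-1}\sum_j\oint p_jd\xi_j$, which we compute in the canonical variables. For $j\in E$, the function $\partial_\tau\alpha_j-\omega_j^*$ has mean zero, so
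$$
\frac1T\oint I_jd\alpha_j=\omega_j^*\langle I_j\rangle+\langle(I_j-I_j^*)(\partial_\tau\alpha_j-\omega_j^*)\rangle=\omega_j^*\langle I_j\rangle+O(\rho\sigma).
$$
For the other sites, the areas swept by the $\zeta_j$ add up to $T\omega_0\langle\sum_{j\notin E}I_j\rangle+O(T\rho\sigma)$. Together with (16) and (23), this gives
$$
\mathcal I=\Big\langle\sum_j\omega_j^*I_j\Big\rangle+O(\rho\sigma),
$$
$$
\mathcal E=\Big\langle\sum_j\big[h(I_j)-\omega_j^*I_j\big]-\frac{\|m\|^2}{2\epsilon^2}-\frac{\kappa\,\Theta^2}{\epsilon^2}\Big\rangle+O(\rho\sigma). \tag{32}
$$

By (7), each bracket in (32) is maximal at $I_j=I_j^*$, and the maximum is nondegenerate for $j\in E$. Thus the soft wells, the attractive nonlinearity, and the $\pi$ phase shifts all contribute to $\mathcal E$ with the same sign. Define
$$
P=\sum_{j\in E}(I_j-I_j^*)^2+\frac{\|m\|^2+\Theta^2}{\epsilon^2},\qquad J=\sum_{j\notin E}I_j,
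$$
and let $\mathcal E^*=\sum_{j\in E}[h(I_j^*)-\omega_j^*I_j^*]$. By (29), the quantities $P/\rho^2$, $J/\rho$, and $\hat I$ vary along a loop by at most $CT\sigma\le C\sigma/\rho$. We may therefore drop the averages. At the point $\Psi(y)$,
$$
cP-C\rho\sigma\le\mathcal E^*-\mathcal E\le C(P+J^2+\rho\sigma),\qquad
\mathcal I=\sum_{j\in E}\omega_j^*I_j+\omega_0J+O(\sigma). \tag{33}
$$

Since $|w(0)-w^0|_\epsilon\le C\sigma$, the hypotheses give $P\le C\sigma^2$ and $J\le C\sigma$ at $t=0$. By (31) and (33), the near conservation of $\mathcal E$ gives $P(t)\le C\rho\sigma$. That of $\mathcal I$ then gives $J(t)\le C\sqrt{\rho\sigma}$. Thus
$$
\sqrt{P(t)}+J(t)\le C\rho/\sqrt\Lambda.
$$
Fix $\Lambda$ so large that the right side is at most $\rho/4$. Then $w(t)$ never approaches the boundary of $\mathcal G$, and all estimates hold for $t\le\min\{c/\delta',1/(\epsilon\varkappa)\}$. For a small enough $c$, this contains the interval (9) with $T\sigma$ in place of $\bar\sigma$. We have proved (10) and (11). Integrating $\dot\alpha_j=\epsilon\omega_j^*+O(\epsilon\rho+\|\beta\|/\epsilon)$ and using (26) proves (12). This settles the commensurate case.

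For arbitrary amplitudes we follow Ref. [15]. By Dirichlet's approximation theorem there are integers $k_j$ and $1\le n\le\bar\sigma^{-d}$ with
$$
|n\,\omega(A_j^0)/\omega_0-k_j|\le\bar\sigma\qquad(j\in E).
$$
By (7), $\omega_0k_j/n=\omega(A_j^*)$ for amplitudes with $|A_j^*-A_j^0|\le\sigma':=C\bar\sigma/n$, where $C\ge1$. With $T=2\pi n/\omega_0$ we have $\sigma\le\sigma'\le C\bar\sigma$ and $T\sigma'\le C\bar\sigma$. The hypotheses remain true when $\sigma$ is increased to $\sigma'$, and $K$ does not depend on $\sigma$. The commensurate case applied with $\sigma'$ completes the proof of the theorem. ∎

The theorem gives quantitative versions of the three kinds of robustness tested numerically in Ref. [1]: to the initial state, to the trap, and to noise. Errors in the soliton parameters within b) and c), and a defect within d), preserve the exponential time scale. The phase errors need not be small, since c) permits $\|s\|$ of order $e^{(1/2-b)R}$. Perturbations of any other shape count toward $\delta$, and persistent noise is allowed at the level $\|F(t)\|\le\delta^2$.

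For example, take $\sigma=\epsilon$ and $R=b^{-1}\ln(1/V_0)$. In the Toda model of Ref. [1], linear oscillations spread between wells in a time of order $\epsilon e^R$, which is a power of $1/V_0$. The dressed finite-amplitude oscillations stay localized for a time $\exp(cV_0^{-1/(2d+2)})$. For commensurate amplitudes, which are dense by (7), the time is $\exp[c/(T\sqrt{V_0})]$. Since harmonics of order $V_0^{-1/2}$ reach the continuous spectrum, we expect the power of $V_0$ in this last exponent to be optimal, but we have not proved this. The exponential times require exponentially small $\delta$. For the undressed sum of solitons (5) one has $\delta=O(\epsilon^2)$, and the theorem with $\sigma=C\epsilon$ guarantees a number of periods of order $V_0^{-1/2}$.

In summary, an infinite chain of attractive condensates governed by the GPE can store any finite pattern of oscillation amplitudes for exponentially long times. No small-amplitude expansion, common frequency, or freezing of populations and phases is needed. The result is asymptotic, and we have not evaluated its constants. It does not assert that exactly periodic localized solutions exist. It also leaves open the infinitely extended patterns of Ref. [1] and the broad breathers whose anharmonic frequency shift is comparable to the coupling.

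---

[1] R. Carretero-González and K. Promislow, Phys. Rev. A **66**, 033610 (2002).

[2] V. S. Gerdjikov, B. B. Baizakov, and M. Salerno, arXiv:cond-mat/0409741.

[3] I. M. Sigal, Commun. Math. Phys. **153**, 297 (1993); A. Soffer and M. I. Weinstein, Invent. Math. **136**, 9 (1999).

[4] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).

[5] D. Bambusi, Nonlinearity **9**, 433 (1996).

[6] D. Bambusi and A. Sacchetti, Commun. Math. Phys. **275**, 1 (2007).

[7] J. Fröhlich, S. Gustafson, B. L. G. Jonsson, and I. M. Sigal, Commun. Math. Phys. **250**, 613 (2004); arXiv:math-ph/0503009.

[8] J. Holmer and M. Zworski, J. Mod. Dyn. **1**, 689 (2007); arXiv:0709.0478.

[9] T. Potter, arXiv:1009.4910.

[10] D. Bambusi and A. Maspero, Commun. Math. Phys. **344**, 155 (2016).

[11] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[12] K. U. Kristiansen and C. Wulff, arXiv:1208.4219; J. W. Burby and E. Hirvijoki, arXiv:2104.02190.

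[13] G. Nenciu, Commun. Math. Phys. **152**, 479 (1993); A. Joye and C.-E. Pfister, J. Math. Phys. **34**, 454 (1993).

[14] M. Kruskal, J. Math. Phys. **3**, 806 (1962).

[15] P. Lochak, Russ. Math. Surv. **47**(6), 57 (1992).

[16] J. C. Bronski, L. D. Carr, R. Carretero-González, B. Deconinck, J. N. Kutz, and K. Promislow, Phys. Rev. E **64**, 056615 (2001).

[17] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[18] H. Langer and C. Tretter, Oper. Theory Adv. Appl. **122**, 331 (2001); M. Winklmeier and C. Wyss, Integral Equ. Oper. Theory **82**, 119 (2015).

[19] T. Cazenave, *Semilinear Schrödinger Equations* (American Mathematical Society, Providence, 2003).

[20] J. Vey, Am. J. Math. **100**, 591 (1978).
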